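\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\nothing{\varnothing}
\newcommand\eps{\varepsilon}
\newcommand\FF{\mathcal F}
\newcommand\KK{\mathcal K}

\DeclareMathOperator\sign{sign}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Ap{Ap}

\begin{document}

\title[Ap\'ery resolutions via Koszul cancellation]%
{Ap\'ery resolutions of numerical semigroup algebras via Koszul cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 13D02, 20M14; Secondary: 13F65, 52B05}
\keywords{numerical semigroup, Kunz cone, free resolution, Koszul complex}

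\begin{abstract}
Braun, Gomes, Miller, O'Neill, and Sobieska attach to each numerical
semigroup an explicit free resolution, which is minimal exactly in
maximal embedding dimension and can be minimalized uniformly on each
face of the Kunz cone.  This paper gives a short proof of these results.
The resolution, in its given basis, is the quotient of a Koszul complex
by a split exact subcomplex.  One more cancellation yields the uniform
minimal resolutions, with a determinant for each matrix entry.  The same
argument applies to the toric ideal on the minimal generators, proving a
conjecture of those authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A numerical semigroup $S$ of multiplicity $m$ has two natural toric
ideals: the defining ideal $I_S$, which records the relations among the
minimal generators, and the Ap\'ery ideal $J_S$, which records the
relations among $m$ and the nonzero elements of the Ap\'ery set.  The
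Ap\'ery set also places $S$ in a polyhedral cone $C_m$.  Kunz, who
introduced this cone, showed that the Betti numbers of $I_S$ are constant
on the relative interior of each face~\cite{kunz}.  Minimal binomial
generating sets that are uniform on a face were later constructed
in~\cite{kunzfaces3}.

Braun, Gomes, Miller, O'Neill, and Sobieska~\cite{bgmos} extended this
uniformity to entire resolutions.  They write down the \emph{Ap\'ery
resolution} of $J_S$, whose matrices depend on $S$ only through the
exponents of one variable, and they minimalize it simultaneously for all
semigroups interior to a face.  Their proof computes a Gr\"obner basis,
checks by hand that the maps respect certain relations and compose to
zero, and applies Schreyer's theorem inductively with a term order in
each homological degree.  The minimalization then follows a sequence of
row and column operations, an argument reused for infinite resolutions
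in~\cite{infinite}.

The closest older work is that of Eisenbud, Riemenschneider, and
Schreyer~\cite{ers}, who resolve Cohen--Macaulay algebras in terms of
their multiplication tables.  According to \cite[Remark~3.1]{bgmos},
their resolution is isomorphic to the Ap\'ery resolution, but the
isomorphism type alone does not give the matrices needed for
specialization.

The purpose of this paper is to derive the matrices, their exactness,
and their specialization from one standard fact: the Koszul complex on a
regular sequence is a resolution.  The results are the following.

\begin{enumerate}
\item
The Ap\'ery complex is obtained from a Koszul complex by cancelling the
basis vectors that come from $0 \in \Ap(S)$ against their boundaries.
This shows at once that it is a complex and that it resolves $J_S$
(Theorem~\ref{t:resolution}).  Its higher differentials have monomial
entries, and it is minimal exactly in maximal embedding dimension
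(Corollary~\ref{c:minimal}).  These are
\cite[Lemma~3.3, Theorem~3.4, and Corollary~3.5]{bgmos}.

\item
Cancelling one maximal nonsingular block in each matrix gives minimal
resolutions of $J_S$ that are uniform on a face
(Theorem~\ref{t:minors} and Corollary~\ref{c:faces}).  This proves
\cite[Theorem~4.4]{bgmos}, and it expresses the entries as minors.

\item
The same cancellation gives uniform minimal resolutions of $I_S$, as
predicted in \cite[Conjecture~5.1]{bgmos}.
\end{enumerate}

The two tools are not new.  The Koszul resolution in
Lemma~\ref{l:koszul} is a case of a construction of Scheja and
Storch~\cite{ss}, which also appears in~\cite{ers}; see
\cite[Section~3]{lw} for an account.  The idea of improving on that
resolution when the module is a quotient ring should be credited
to~\cite{ers}.  (The description of \cite{ers,ss} given here rests on
recollection and on \cite{bgmos,lw}, not on a comparison with the
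original texts.)  Cancelling an invertible block is the familiar
Gaussian elimination of complexes; see \cite{barnatan,skoldberg}.  The
contribution here is the choice of cancellations, which produces the
exact matrices of~\cite{bgmos} and handles every face, for both ideals,
without induction or term orders.

Section~\ref{sec:background} fixes notation and defines the Ap\'ery
complex.  Section~\ref{sec:resolution} proves that it is a resolution,
Section~\ref{sec:specialization} treats the faces of $C_m$, and
Section~\ref{sec:open} records a remaining question.  No result
of~\cite{bgmos} is used in the proofs.

\section{Kunz cones and Ap\'ery complexes}\label{sec:background}

\subsection{Semigroups and their ideals}

Fix a field $\kk$ and an integer $m \ge 2$, and put
$[m-1] = \{1,\dots,m-1\}$.  Let $S \subseteq \ZZ_{\ge 0}$ be a numerical
semigroup (a submonoid with finite complement) whose least positive
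element is $m$.  For $0 \le i \le m-1$, let $a_i$ be the least element of
$S$ congruent to $i$ modulo~$m$, so that
$\Ap(S) = \{a_0 = 0, a_1, \dots, a_{m-1}\}$ is the \emph{Ap\'ery set}.
Subscripts are added modulo~$m$.  Define nonnegative integers
$$
  b_{i,j} = \tfrac1m (a_i + a_j - a_{i+j}).
$$
Each element of $S$ is uniquely of the form $a_i + qm$ with $q \ge 0$.
Thus, if $y$ acts as $t^m$, the algebra $\kk[S] \subseteq \kk[t]$ is a
free $\kk[y]$-module with basis $t^{a_0}, \dots, t^{a_{m-1}}$, and
\begin{equation}\label{eq:table}
  t^{a_i} t^{a_j} = y^{b_{i,j}} t^{a_{i+j}}.
\end{equation}

Let $G(S)$ be the set of $j \in [m-1]$ for which $a_j$ is a minimal
generator of $S$.  The semigroup has \emph{maximal embedding dimension}
(MED) if $G(S) = [m-1]$.  For $G(S) \subseteq G \subseteq [m-1]$, grade
$$
  R_G = \kk[y, x_j : j \in G]
  \qquad\text{by}\qquad
  \deg y = m, \quad \deg x_j = a_j.
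$$
The map $R_G \to \kk[S]$ with $y \mapsto t^m$ and $x_j \mapsto t^{a_j}$
is surjective.  Its kernel is the \emph{defining toric ideal} $I_S$ when
$G = G(S)$, and the \emph{Ap\'ery toric ideal} $J_S$ when $G = [m-1]$.
Write $R = R_{[m-1]}$.  As in~\cite{bgmos}, a resolution of either ideal
means a resolution of the quotient $\kk[S]$.  A graded free resolution is
\emph{minimal} if every matrix entry has constant term zero.

It is convenient to set $x_0 = 1$.  The convention in~\cite{bgmos} is
$a_0 = m$ and $x_0 = y$, which calls for a second family of exponents
$c_{i,j}$.  For $i,j \in [m-1]$ the numbers $b_{i,j}$ are the same in
both papers, and $y^{b_{i,j}}x_{i+j}$ here equals $y^{c_{i,j}}x_{i+j}$
there.

\subsection{Faces of the Kunz cone}

The \emph{Kunz cone} $C_m \subseteq \RR^{m-1}_{\ge 0}$ is cut out by the
inequalities $z_i + z_j \ge z_{i+j}$, where $i,j \in [m-1]$ and
$i + j \ne m$.  Say that $S$ is \emph{interior to} a face $F$ if
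$(a_1,\dots,a_{m-1})$ lies in the relative interior of~$F$.

\begin{lemma}\label{l:face}
For $S$ interior to $F$, the sets $Z = \{(i,j) : b_{i,j} = 0\}$ and
$G(S)$ depend only on~$F$.  Moreover, $S$ is MED if and only if
$b_{i,j} > 0$ for all $i,j \in [m-1]$.
\end{lemma}

\begin{proof}
Always $b_{i,j} = 0$ if $i$ or $j$ is zero, and $b_{i,j} > 0$ if
$i + j = m$.  For any other pair, $b_{i,j} = 0$ says that the
corresponding inequality of $C_m$ is an equality on~$F$.  If $a_\ell$ is
a sum of two elements of $S$, then both lie in $\Ap(S)$, since
$a_\ell - m \notin S$.  So $\ell \in [m-1]$ lies outside $G(S)$ exactly
when $\ell = i+j$ for some $i,j \in [m-1]$ with $b_{i,j} = 0$.
\end{proof}

\subsection{Modules and maps}

The \emph{Ap\'ery complex} $\FF_\bullet$ of \cite[Section~2.3]{bgmos} has
$\FF_0 = R$.  For $1 \le d \le m-1$, the module $\FF_d$ is free over $R$
on the symbols
$$
  e_{i,A}
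  \qquad\text{with}\qquad
  i \in [m-1], \quad A \subseteq [m-1], \quad |A| = d, \quad i \ge \min A,
$$
where $\deg e_{i,A} = a_i + \sum_{j \in A} a_j$.  For $j \in A$, put
$\sign(j,A) = (-1)^{|\{\ell \in A \,:\, \ell < j\}|}$.  The notation is
extended, for nonempty $A$, by
\begin{equation}\label{eq:rules}
  e_{0,A} = 0
  \qquad\text{and}\qquad
  e_{i,A} = \sum_{j \in A} \sign(j,A)\, e_{j,\, A \cup i \setminus j}
  \quad\text{if } 1 \le i < \min A.
\end{equation}
The maps $\partial_d : \FF_d \to \FF_{d-1}$ are given on the basis by
\begin{align}
  \partial_1 e_{i,\{j\}} &= x_ix_j - y^{b_{i,j}} x_{i+j},
  \label{eq:first}\\
  \partial_d e_{i,A} &= \sum_{j \in A} \sign(j,A)
  \bigl(x_j e_{i,A \setminus j} - y^{b_{i,j}} e_{i+j,A \setminus j}\bigr)
  \qquad\text{for } d \ge 2.
  \label{eq:higher}
\end{align}

\section{Exactness and maximal embedding dimension}\label{sec:resolution}

Formula~\eqref{eq:higher} becomes a Koszul differential once the
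rules~\eqref{eq:rules} are dropped and the index $i = 0$ is treated like
the others.  This section starts from that Koszul complex and then
recovers the rules.

\begin{lemma}\label{l:koszul}
Let $G(S) \subseteq G \subseteq [m-1]$.  Then $\kk[S]$ has a graded free
resolution $\KK^G_\bullet$ over $R_G$ with basis $\eps_{i,A}$, for
$0 \le i \le m-1$ and $A \subseteq G$, and differential
\begin{equation}\label{eq:koszul}
  \partial \eps_{i,A} = \sum_{j \in A} \sign(j,A)
  \bigl(x_j \eps_{i,A \setminus j} - y^{b_{i,j}} \eps_{i+j,A \setminus j}\bigr).
\end{equation}
Here $\eps_{i,A}$ has homological degree $|A|$ and degree
$a_i + \sum_{j \in A} a_j$.
\end{lemma}

\begin{proof}
In the polynomial ring $P = \kk[S][x_j : j \in G]$, the elements
$x_j - t^{a_j}$ are translates of the variables, so they form a regular
sequence with quotient $\kk[S]$.  Their Koszul complex, with its usual
$P$-basis $\{\eps_A : A \subseteq G\}$, therefore resolves $\kk[S]$
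\cite[Corollary~17.5]{eis}.  Since $P$ is free over $R_G$ on the
$t^{a_i}$, this complex is free over $R_G$ on the elements
$\eps_{i,A} = t^{a_i}\eps_A$, and \eqref{eq:table}
gives~\eqref{eq:koszul}.
\end{proof}

\begin{lemma}\label{l:cancel}
Suppose a graded free resolution has a homogeneous basis
$U \sqcup \partial U \sqcup W$, with $\partial$ injective on~$U$.  Its
quotient by the span of $U \cup \partial U$ is a graded free resolution
of the same module, with basis~$W$.
\end{lemma}

\begin{proof}
That span is a direct sum of exact subcomplexes with bases
$\{u, \partial u\}$, so dividing by it does not change homology.
\end{proof}

\begin{thm}\label{t:resolution}
The Ap\'ery complex $\FF_\bullet$ is a graded free resolution of $R/J_S$.
\end{thm}

\begin{proof}
Letting $B$ range over the nonempty subsets of $[m-1]$, divide the basis
of $\KK^{[m-1]}_\bullet$ into
$$
  U = \{\eps_{0,B}\},
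  \qquad
  V = \{\eps_{\min B,\, B \setminus \min B}\},
$$
and the remainder $W$, which consists of $\eps_{0,\nothing}$ and the
$\eps_{i,A}$ with $A \ne \nothing$ and $i \ge \min A$.  As $b_{0,j} = 0$,
\begin{equation}\label{eq:relation}
  \partial \eps_{0,B}
  = \sum_{j \in B} \sign(j,B)\, x_j \eps_{0,B \setminus j}
  - \sum_{j \in B} \sign(j,B)\, \eps_{j,B \setminus j}.
\end{equation}
The only element of $V$ occurring here is the one indexed by $B$, and its
coefficient is~$-1$.  Hence $U \sqcup \partial U \sqcup W$ is a basis,
and Lemma~\ref{l:cancel} yields a resolution of $\kk[S] = R/J_S$ with
basis~$W$.

In this quotient, $\eps_{0,B}$ and \eqref{eq:relation} both vanish.  For
$B = \{j\}$ this gives $\eps_{j,\nothing} = x_j\eps_{0,\nothing}$.  For
$|B| \ge 2$ it gives
$\sum_{j \in B} \sign(j,B)\,\eps_{j,B \setminus j} = 0$, which is the
second rule in~\eqref{eq:rules} for $i = \min B$ and $A = B \setminus i$.
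So on renaming $\eps_{0,\nothing}$ as $1$ and the other elements
$\eps_{i,A}$ of $W$ as $e_{i,A}$, formula~\eqref{eq:koszul} becomes
\eqref{eq:first} and~\eqref{eq:higher}.
\end{proof}

\begin{cor}\label{c:minimal}
For $d \ge 2$, each entry of $\partial_d$ is $0$, $\pm x_j$, or
$\pm y^{b_{i,j}}$, in a pattern that depends only on $m$ and~$d$.  The
resolution $\FF_\bullet$ is minimal if and only if $S$ is MED.
\end{cor}

\begin{proof}
Label $e_{p,C}$ by the monomial $x_p \prod_{\ell \in C} x_\ell$.  The
rules~\eqref{eq:rules} replace a symbol by zero or by a signed sum of
distinct basis vectors with the same label.  After division by
$\prod_{\ell \in A} x_\ell$, the labels of the terms
in~\eqref{eq:higher} are $x_i/x_j$ and $x_{i+j}/x_j$ for $j \in A$.  They
are pairwise distinct, because $i + j$ is neither $i$ nor $j$.  So no two
terms contribute to the same entry, which proves the first claim.

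If $S$ is MED, then all entries have positive degree by
Lemma~\ref{l:face}.  Otherwise $b_{i,j} = 0$ for some $i \ge j \ge 1$.
Then $i + j \ne m$, so $m \ge 3$ and there is some
$\ell \in [m-1] \setminus j$.  The term
$\pm y^{b_{i,j}} e_{i+j,\{\ell\}}$ of $\partial_2 e_{i,\{j,\ell\}}$
contributes an entry $\pm 1$.
\end{proof}

\section{Specialization to the faces of the Kunz cone}\label{sec:specialization}

Fix a face $F$ of $C_m$ with at least one semigroup interior to it.  In
this section $S$ ranges over those semigroups.  By Lemma~\ref{l:face},
they share the sets $Z$ and $G(S)$.  Fix $G$ with
$G(S) \subseteq G \subseteq [m-1]$, and form the polynomial ring
$$
  Q = \kk[\,x_j,\ Y_{p,q} : j \in G,\ (p,q) \notin Z\,].
$$
The variable $Y_{p,q}$ plays the role of the formal symbol $y^{b_{p,q}}$
in~\cite{bgmos}.  For an element or a matrix $f$ over $Q$, let $f^S$ be
the result of substituting $Y_{p,q} = y^{b_{p,q}}$, with the exponents
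of~$S$.  These exponents are positive, so $f^S$ has the same constant
term as $f$; call it $\bar f$.

\begin{defn}\label{d:template}
A \emph{template} is a finite sequence of matrices $M_d$ over $Q$ such
that, for every $S$ interior to $F$, the $M_d^S$ are the differentials,
in homogeneous bases, of a graded free resolution of $\kk[S]$ over $R_G$.
It is \emph{minimal} if $\bar M_d = 0$ for all~$d$.
\end{defn}

Lemma~\ref{l:koszul} provides a template for every $G$, and
Theorem~\ref{t:resolution} provides another for $G = [m-1]$: in their
formulas, replace $y^{b_{i,j}}$ by $1$ if $(i,j) \in Z$ and by $Y_{i,j}$
otherwise.  Below, $M[X,X']$ denotes the submatrix of $M$ with rows $X$
and columns $X'$, and the empty determinant is~$1$.

\begin{thm}\label{t:minors}
Let $(M_d)$ be a template, where $M_d$ has rows indexed by $E_{d-1}$ and
columns indexed by $E_d$.  There are partitions
$E_d = U_d \sqcup V_d \sqcup W_d$, independent of $S$, such that
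$\bar M_d[V_{d-1},U_d]$ is square of size $\rank \bar M_d$ and has
determinant $c_d \ne 0$.  The matrices $N_d$ with entries
\begin{equation}\label{eq:minors}
  N_d[w',w] = c_d^{-1} \det M_d[\,V_{d-1} \cup w',\ U_d \cup w\,]
  \qquad (w' \in W_{d-1},\ w \in W_d),
\end{equation}
where $w'$ and $w$ are listed last, form a minimal template.
\end{thm}

\begin{proof}
The $\bar M_d$ are the maps $\bar\partial$ of a complex of vector spaces
with bases $E_d$.  Let $U_d \subseteq E_d$ index a basis of the column
space of $\bar M_d$, with $U_0 = \nothing$.  Since $\bar\partial$ is
injective on the span of $U_d$ and kills $\bar\partial U_{d+1}$, the set
$U_d \sqcup \bar\partial U_{d+1}$ is linearly independent.  Complete it
to a basis with a subset $W_d$ of $E_d$, and let
$V_d = E_d \setminus (U_d \cup W_d)$.  Modulo the span of
$U_{d-1} \cup W_{d-1}$, both $V_{d-1}$ and $\bar\partial U_d$ are bases.
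So $\bar M_d[V_{d-1},U_d]$ is square and nonsingular, of size
$|U_d| = \rank \bar M_d$.

Now fix $S$, and write
$$
  M_d^S[\,V_{d-1} \cup W_{d-1},\ U_d \cup W_d\,]
  = \begin{bmatrix} \alpha & \beta \\ \gamma & \delta \end{bmatrix}.
$$
The polynomial $\det\alpha$ is homogeneous and has constant term
$c_d \ne 0$, so it equals $c_d$.  Thus $\alpha$ is invertible over $R_G$
for each $d$, and the sets $U_d \sqcup \partial U_{d+1} \sqcup W_d$ are
bases of the modules in the resolution $(M_d^S)$.  Apply
Lemma~\ref{l:cancel}.  In the quotient, with lists of basis vectors
written as rows,
$$
  0 = \partial U_d = V_{d-1}\alpha + W_{d-1}\gamma,
  \qquad\text{so}\qquad
  \partial W_d = V_{d-1}\beta + W_{d-1}\delta
  = W_{d-1}(\delta - \gamma\alpha^{-1}\beta).
$$
For a single column $\beta_w$ and a single row $\gamma_{w'}$, block
elimination gives
$$
  \det\begin{bmatrix} \alpha & \beta_w \\ \gamma_{w'} & \delta_{w',w}\end{bmatrix}
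  = c_d\,(\delta_{w',w} - \gamma_{w'}\alpha^{-1}\beta_w).
$$
Hence the quotient resolution has differentials $N_d^S$.  Finally, the
constant term of the determinant in~\eqref{eq:minors} is a minor of
$\bar M_d$ of size $1 + \rank \bar M_d$, so it is zero.
\end{proof}

\begin{cor}\label{c:faces}
There is one sequence of matrices, with entries polynomial in the symbols
$x_j$ and $y^{b_{i,j}}$, that specializes to a graded minimal free
resolution of $J_S$ for every $S$ interior to~$F$.  The same is true
for~$I_S$.  In both cases the following hold.
\begin{enumerate}
\item
As $S$ varies, the terms of each entry keep their coefficients and their
monomials in the $x_j$; only the exponents of $y$ change.  In particular,
the positions of the nonzero entries depend only on~$F$.
\item
The basis vectors in each homological degree have degrees
$a_i + \sum_{j \in A} a_j$ for a fixed list of pairs $(i,A)$.  In
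particular, the Betti numbers depend only on $F$, as do the sums of the
graded Betti numbers over each residue class modulo~$m$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:minors} to $\FF_\bullet$ for $J_S$, and to
$\KK_\bullet^{G(S)}$ for $I_S$.  If $f \in Q$ is an entry, then setting
$y = 1$ in $f^S$ gives a polynomial that is independent of~$S$.  No terms
merge in the process, because $f^S$ is homogeneous.  This proves~(1).
For~(2), the basis $W_d$ is a fixed subset of the original basis, and
$a_i + \sum_{j \in A} a_j \equiv i + \sum_{j \in A} j \pmod m$.
\end{proof}

\begin{example}\label{ex:m4}
Let $F$ be the facet $2z_1 = z_2$ of $C_4$, and take
$G = G(S) = \{1,3\}$.  The modules of $\KK^G_\bullet$ have ranks $4,8,4$.
Writing subsets without braces, one may choose
\begin{align*}
  U_1 &= \{\eps_{0,1}, \eps_{0,3}, \eps_{1,1}\}, &
  W_1 &= \{\eps_{2,1}, \eps_{3,1}, \eps_{3,3}\}, \\
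  U_2 &= \{\eps_{0,13}, \eps_{1,13}\}, &
  W_2 &= \{\eps_{2,13}, \eps_{3,13}\},
\end{align*}
and $W_0 = \{\eps_{0,\nothing}\}$.  In the quotient, the vectors
$\eps_{1,\nothing}, \eps_{2,\nothing}, \eps_{3,\nothing}$ become
$x_1, x_1^2, x_3$ times $\eps_{0,\nothing}$, while
$\eps_{1,3} = \eps_{3,1}$ and $\eps_{2,3} = x_1\eps_{3,1}$.  For every
$S$ interior to $F$, the minimal free resolution of $I_S$ therefore has
matrices
$$
  \begin{bmatrix}
    x_1^3 - y^{b_{1,2}}x_3 & x_1x_3 - y^{b_{1,3}} & x_3^2 - y^{b_{3,3}}x_1^2
  \end{bmatrix}
  \quad\text{and}\quad
  \begin{bmatrix}
    -x_3 & y^{b_{3,3}} \\
    x_1^2 & -x_3 \\
    -y^{b_{1,2}} & x_1
  \end{bmatrix}.
$$
For instance, $S = \langle 4,13,23 \rangle$ has
$(b_{1,2}, b_{1,3}, b_{3,3}) = (4,9,5)$.
\end{example}

\section{Open questions}\label{sec:open}

A combinatorial construction of the uniform minimal resolutions is
requested in \cite[Problem~5.2]{bgmos}.  Formula~\eqref{eq:minors} is
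explicit once $U_d$ and $V_d$ are known, but these sets are selected by
linear algebra over $\kk$.  For $\KK_\bullet^{G(S)}$, that linear algebra
takes place in the complex
$$
  \bar\partial \eps_{i,A}
  = -\sum_{j \in A,\ (i,j) \in Z} \sign(j,A)\, \eps_{i+j,A \setminus j},
$$
which is read directly from the face.

\begin{prob}
For which faces can the sets $U_d$ and $V_d$ be chosen by a combinatorial
rule in terms of $Z$ that is valid over every field?
\end{prob}

\end{document}
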